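# Amenable absorption in free products from a Bessel inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M=M_1*M_2$ be a tracial free product. We give a short proof that an amenable subalgebra of $M$ with diffuse intersection with $M_1$ is contained in $M_1$. The theorem follows at once from a Bessel-type inequality that holds for every amenable subalgebra of $M$. The only analytic tool needed for this inequality is the Schwarz inequality for completely positive maps.

## 1. Introduction

Throughout, $\tau$ is a faithful normal tracial state and $\|x\|_2=\tau(x^*x)^{1/2}$. Subalgebras are unital von Neumann subalgebras, and $E_A$ is the $\tau$-preserving conditional expectation onto $A$. The algebra $A$ is *amenable* (injective) if there is a conditional expectation from $\mathbb B(L^2A)$ onto $A$. We assume neither separability nor factoriality.

**Theorem 1.** *Let $M=M_1*M_2$ be a tracial free product, and let $A\subset M$ be an amenable subalgebra such that $A\cap M_1$ is diffuse. Then $A\subset M_1$. In particular, if $M_1$ is diffuse and amenable, then it is maximal amenable in $M$.*

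### Previous proofs

Popa [Po1] proved the first result of this kind by his asymptotic orthogonality method. Houdayer [Ho, Theorem 4.1] extended that method and obtained a result containing Theorem 1. Ozawa [Oz] gave a short proof by adapting the central state method of Boutonnet and Carderi [BC].

Boutonnet and Houdayer [BH] then treated arbitrary amalgamated free products using non-normal conditional expectations. Later proofs use free entropy and random matrices [HJNS], or asymptotic freeness in ultraproducts [HI]. Ozawa's method was recently extended to hyperbolically embedded subgroups [ACFI].

The simplest proofs I know are those of [Oz] and [BH]. Section 3 compares them with the proof below.

### What is new

Put $M_i^\circ=\{x\in M_i:\tau(x)=0\}$. A *reduced word* is a nonempty product of letters taken alternately from $M_1^\circ$ and $M_2^\circ$. Let $W$ be the set of reduced words that begin and end in $M_2^\circ$, including those of length one.

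**Proposition 2 (Bessel inequality).** *Let $A\subset M_1*M_2$ be any amenable subalgebra, and let $w\in W$. Let $(s_k)$ and $(t_k)$ be finite or infinite sequences of unitaries in $M_1$, each orthonormal in $L^2M_1$. Then*
$$\sum_k\|E_A(s_kwt_k^*)\|_2^2\le 4\|w\|^2 .$$

There is no hypothesis here on the position of $A$. When $A\cap M_1$ is diffuse, we can arrange that the sum has infinitely many equal terms. These terms must then vanish, which proves Theorem 1.

The contribution of this note is this inequality and the resulting proof. To my knowledge, neither has appeared before. The ingredients are classical:

- Moving a space of words off itself by unitaries of $M_1$ goes back to Popa [Po1].
- The projection $e$ and the second identity in (1) below are used in [BH], as is the spanning set in (2).
- The splitting into a row part and a column part is modelled on Haagerup and Pisier's treatment of free generators [HP, proof of Proposition 1.1]. They also use row and column estimates as an obstruction to injectivity [HP, §4].

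Section 2 contains the whole proof and does not depend on the later sections.

## 2. The proof

We use three textbook facts.

- A unital completely positive (u.c.p.) map $\Phi$ satisfies the Schwarz inequality $\Phi(T)^*\Phi(T)\le\Phi(T^*T)$.
- A diffuse tracial von Neumann algebra contains a Haar unitary, that is, a unitary $u$ with $\tau(u^k)=0$ for all $k\ne0$.
- A von Neumann algebra is linearly spanned by its unitaries.

**Words.** By the construction of the free product,
$$L^2M=\mathbb C1\oplus K_1\oplus K_2,$$
where $K_i$ is the closed span of the reduced words beginning in $M_i^\circ$. Let $e$ be the orthogonal projection onto $K_2$. Concatenating words gives $M_1^\circ K_2\subset K_1$ and $W(\mathbb C1\oplus K_1)\subset K_2$. Hence
$$eze=0\quad(z\in M_1^\circ),\qquad\quad (1-e)w(1-e)=0\quad(w\in W). \tag{1}$$
Every reduced word lies in $M_1$ or in $M_1WM_1$, and these two sets are orthogonal by freeness. Hence
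$$L^2M\ominus L^2M_1=\overline{\operatorname{span}}\,\{swt^*: w\in W,\ s,t\in\mathcal U(M_1)\}. \tag{2}$$

**Proof of Proposition 2.** Compress operators on $L^2M$ to $L^2A$, and then apply a conditional expectation $\mathbb B(L^2A)\to A$. This gives a u.c.p. map $\Phi:\mathbb B(L^2M)\to A$ that extends $E_A$.

We may assume $\|w\|=1$. Put
$$x_k=s_kwt_k^*,\qquad p_k=s_kes_k^*,\qquad q_k=t_ket_k^* .$$
The second identity in (1) gives $(1-p_k)x_k(1-q_k)=0$. So $x_k=r_k+c_k$, where
$$r_k=p_kx_k,\qquad c_k=(1-p_k)x_kq_k .$$
Note that $r_kr_k^*\le p_k$ and $c_k^*c_k\le q_k$. Since $E_A(x_k)=\Phi(r_k)+\Phi(c_k)$, traciality and the Schwarz inequality give
$$\|E_A(x_k)\|_2^2\le 2\tau\big(\Phi(r_k)\Phi(r_k)^*\big)+2\tau\big(\Phi(c_k)^*\Phi(c_k)\big)\le 2\tau\big(\Phi(p_k+q_k)\big). \tag{3}$$
For $j\ne k$ we have $s_j^*s_k\in M_1^\circ$, so the first identity in (1) gives $p_jp_k=0$. Likewise $q_jq_k=0$. Thus every finite sum $\sum_k(p_k+q_k)$ is at most $2$, and summing (3) proves the inequality. ∎

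**Proof of Theorem 1.** Let $u\in A\cap M_1$ be a Haar unitary, and let $x=swt^*$ be as in (2). The sequences $(u^ks)_{k\ge1}$ and $(u^kt)_{k\ge1}$ are orthonormal, so Proposition 2 gives
$$\sum_{k\ge1}\|E_A(u^kxu^{-k})\|_2^2<\infty .$$
Since $u\in A$, every term equals $\|E_A(x)\|_2^2$. Hence $E_A(x)=0$, that is, $x\perp A$. By (2), $A\subset M\cap L^2M_1=M_1$.

For the last assertion, apply this to any amenable $A$ containing $M_1$. ∎

## 3. Comparison with the earlier proofs

**Ozawa's proof** [Oz] has the following steps:

1. Approximate a central state by almost central trace class operators, using Day's trick.
2. Control their fourth roots with the Kittaneh–Powers–Størmer inequality.
3. Reduce the problem to a norm estimate on $L^2M\otimes\overline{L^2M}$.
4. Find a free family of Haar unitaries and apply the Akemann–Ostrand norm formula.

None of these steps is needed above.

**Boutonnet and Houdayer's proof** [BH] is closer to ours and uses the same description of words. It rests on the vanishing statement $\Phi(ses^*)=0$ for $s\in\mathcal U(M_1)$, where $\Phi$ is a conditional expectation onto $A$. Its steps are:

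1. Represent a basic construction of $M_1$ on $L^2M\ominus L^2M_1$, and check a normality property of the resulting bimodular map.
2. Deduce the vanishing statement from an intertwining criterion for such maps. In the tracial case, the input is the vanishing lemma of Ozawa and Popa [OP2, Lemma 3.3], which is proved with quasicentral approximate units.
3. Apply a multiplicative domain argument to the second identity in (1).

The estimate (3), summed over $k$, replaces all three steps. For a trivial amalgam, Popa's orthogonal translates could also be used to shorten the proof of the vanishing statement. The argument above does not need that statement at all. It uses no bimodularity of $\Phi$ on $\mathbb B(L^2M)$ and no centrality of $\tau\circ\Phi$: any u.c.p. extension of $E_A$ with values in $A$ will do.

**Remark 3 (the definition of amenability).** Nothing is hidden in our choice of definition. Suppose that one starts, as in [Oz], from an $A$-central state $\varphi$ on $\mathbb B(L^2M)$ extending $\tau$. For $a\in A$, the Cauchy–Schwarz inequality gives
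$$|\tau(x_ka)|=|\varphi(r_ka)+\varphi(ac_k)|\le\big(\varphi(p_k)^{1/2}+\varphi(q_k)^{1/2}\big)\|a\|_2 .$$
Taking $a=E_A(x_k)^*$ yields $\|E_A(x_k)\|_2^2\le2\varphi(p_k+q_k)$, which serves in place of (3).

**Remark 4 (a finite version).** The proof also gives information when $A\cap M_1$ is not diffuse. Suppose that $A$ is amenable and that $A\cap M_1$ contains orthogonal projections $f_1,\dots,f_n$ of trace $1/n$. The first $n$ powers of $u=\sum_j\exp(2\pi ij/n)f_j$ are orthonormal, so the same argument gives
$$\|E_A(swt^*)\|_2\le \frac{2\|w\|}{\sqrt n}\qquad(w\in W,\ s,t\in\mathcal U(M_1)).$$
This is optimal up to the factor $2$. Indeed, suppose $w\in M_2^\circ$ is a self-adjoint unitary, and let $A$ be the abelian algebra generated by the elements $f_j$ and $f_jwf_j$. Then $E_A(w)=\sum_jf_jwf_j$. Freeness gives $\tau(f_jwf_jw)=n^{-2}$, so $\|E_A(w)\|_2=1/\sqrt n$.

## 4. Amalgamated free products

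The theorem of [BH] is more general than Theorem 1, so one may ask whether the simplification comes only from dropping the amalgam. It does not. With an amalgam, orthogonal translates of $K_2$ are no longer available in general, and this is the reason given in [BH] for using the Ozawa–Popa lemma. But (3) only requires the translates to be asymptotically orthogonal with respect to one state. This gives an elementary proof of the tracial case of their theorem. We do not treat their non-tracial case.

Let $M=M_1*_DM_2$ be a tracial amalgamated free product. Let $\langle M,M_1\rangle$ be the commutant of the right action of $M_1$ on $L^2M$.

**Theorem 5** (Boutonnet–Houdayer, tracial case). *Let $A\subset M$ be a subalgebra such that:*

*(a) $E_A$ extends to a u.c.p. map $\Phi:\langle M,M_1\rangle\to A$;*

*(b) $A\cap M_1$ contains a net of unitaries $(u_k)$ with $\|E_D(yu_kz)\|_2\to0$ for all $y,z\in M_1$.*

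*Then $A\subset M_1$.*

Condition (a) is amenability of $A$ relative to $M_1$ [OP1, Theorem 2.1]. Condition (b) is Popa's condition $A\cap M_1\not\preceq_{M_1}D$ [Po2].

**Proof.** Put $M_i^\circ=M_i\cap\ker E_D$, and define $W$, $K_i$ and $e$ as before. Now $L^2M=L^2D\oplus K_1\oplus K_2$, and (1) and (2) hold for the same reasons.

The space $K_2$ is invariant under right multiplication by $M_1$ and left multiplication by $D$. Hence $e$ lies in $\langle M,M_1\rangle$ and commutes with $D$. Together with (1), this gives
$$eze=eE_D(z)\qquad(z\in M_1).$$

Put $\varphi=\tau\circ\Phi$. Fix $x=swt^*$ as in (2), with $\|w\|=1$. Set $s_k=u_ks$ and $t_k=u_kt$, and define $p_k,q_k$ as before. The derivation of (3) did not use orthonormality, so
$$\|E_A(x)\|_2^2=\|E_A(u_kxu_k^*)\|_2^2\le2\varphi(p_k)+2\varphi(q_k). \tag{4}$$

For fixed $j$, we have $p_jp_k=(s_je)\,\big(E_D(s_j^*s_k)s_k^*\big)$. The first factor is a contraction. The second lies in $M$, where $\varphi=\tau$. So the Cauchy–Schwarz inequality and (b) give
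$$|\varphi(p_jp_k)|\le\|E_D(s_j^*u_ks)\|_2\xrightarrow[k]{}0 .$$
Thus, in the GNS space of $\varphi$, the bounded net $(\widehat{p_k})$ is asymptotically orthogonal to each $\widehat{p_j}$. It lies in the closed span of these vectors, so it tends weakly to $0$. Therefore
$$\varphi(p_k)=\langle\widehat{p_k},\widehat1\rangle\to0 .$$
Likewise $\varphi(q_k)\to0$. Now (4) gives $E_A(x)=0$, and (2) gives $A\subset M_1$. ∎
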